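\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}

\begin{document}

\title[Completions of solvable groups of finite rank]{A short proof of Ivanov's theorem on completions of solvable groups of finite Pr\"ufer rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a solvable group of finite Pr\"ufer rank and let $(R,K)$ be $(\ZZ,\ZZ/p)$, $(\ZZ/p,\ZZ/p)$ or $(\QQ,\QQ)$. We give a short proof of Ivanov's theorem that the completion $\hat G_R$ is cohomologically discrete over $K$ and that $H_2(G,K)\to H_2(\hat G_R,K)$ is onto. The last assertion no longer requires $G$ to be finitely generated. The proof joins a tower of groups to its limit by finitely many abelian extensions, none of which changes the direct limit of mod-$p$ cohomology. It also yields Ivanov's theorem on the higher homology of the groups $M\rtimes C$.
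\end{abstract}

\section*{Introduction}

We fix a prime $p$ and one of the three pairs
$$(R,K)=(\ZZ,\ZZ/p),\quad (\ZZ/p,\ZZ/p),\quad (\QQ,\QQ).$$
The lower $R$-central series of a group $G$ is given by $\gamma_1^RG=G$ and
$$\gamma_{i+1}^RG={\rm Ker}\big(\gamma_i^RG\longrightarrow (\gamma_i^RG/[\gamma_i^RG,G])\otimes R\big).$$
Put $G_i=G/\gamma_i^RG$ if $R\ne\QQ$, and let $G_i$ be the Malcev completion of $G/\gamma_i^\QQ G$ if $R=\QQ$. The $R$-completion of $G$ is $\hat G_R=\varprojlim G_i$.

Bousfield \cite{Bousfield} compared $\hat G_K$ with the $HK$-localization $G_{HK}$. The group $G$ is called $HK${\bf -good} if the natural map $G_{HK}\to\hat G_K$ is an isomorphism. By \cite{Bousfield}, this happens exactly when $G\to\hat G_K$ induces an isomorphism on $H_1(-,K)$ and an epimorphism on $H_2(-,K)$. Bousfield asked whether all finitely presented groups are $HK$-good. Ivanov and Mikhailov showed that the metabelian ones are \cite{IM}, and later that noncyclic free groups of finite rank are not \cite{IMp,IMQ}.

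A group has {\bf Pr\"ufer rank} at most $r$ if each of its finitely generated subgroups has a generating set of at most $r$ elements. Following Ivanov \cite{Ivanov}, we call $\hat G_R$ {\bf cohomologically discrete} over $K$ if the map $H^*_u(\hat G_R,K)\to H^*(\hat G_R,K)$ is an isomorphism. Here $H^*$ is the cohomology of the abstract group, and $H^*_u$ is computed from the cochains that are uniformly continuous for the inverse limit topology. These are the cochains that factor through some $G_i$, so
$$H^*_u(\hat G_R,K)=\varinjlim H^*(G_i,K).$$
Our purpose is to give a short proof of the following statement.

\begin{TheoremA}
If $G$ is a solvable group of finite Pr\"ufer rank, then $\hat G_R$ is cohomologically discrete over $K$, the map $H_2(G,K)\to H_2(\hat G_R,K)$ is onto, and $G$ is $HK$-good.
\end{TheoremA}

This is the main theorem of \cite{Ivanov} (Proposition 4.7 and Theorem 4.9 there), where the last two assertions are proved for finitely generated $G$. It has recently been applied to $H\ZZ$-localizations of polycyclic groups \cite{IoninM}. For $R=\ZZ/p$, cohomological discreteness also follows from results on profinite groups: Mislin's theorem on poly-$\ZZ_p$-by-finite pro-$p$ groups \cite[Th.~2.10]{FKRS}, or its version for solvable profinite groups of finite rank \cite[Th.~4.3]{Klopsch}. These results do not cover $\hat G_\ZZ$, which need not be compact.

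The proof in \cite{Ivanov} is an induction over extensions of the groups $G_i$. The cohomology of the kernel then appears as a coefficient module that varies with $i$, and one has to show that it is essentially constant. This takes a theory of quasiconstant systems, comparison of spectral sequences, and uniform bounds on the homology of abelian groups of finite rank.

We filter the kernels of $\hat G_R\to G_i$ instead. This gives finitely many towers of quotients of $\hat G_R$, leading from $(G_i)$ to the constant tower $\hat G_R$. Neighbouring towers differ by abelian kernels which, for large $i$, have no $p$-torsion and whose higher cohomology dies along the tower. One degenerate spectral sequence therefore handles every step. The coefficients never change, no cohomology group has to be shown finite, and $p=2$ needs no special care. The idea of making the cohomology of such kernels die is taken from Ivanov's treatment of abelian groups \cite[Lemma 3.3, Prop.~3.9, 3.10]{Ivanov}, and is akin to Serre's criterion for good groups \cite[I.2.6]{Serre}. Our contribution is the chain of intermediate towers, which makes this idea sufficient for solvable groups.

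The same method gives the second theorem of \cite{Ivanov}. Let $C=\langle t\rangle$ be the infinite cyclic group.

\begin{TheoremB}
Let $M$ be a finitely generated $\ZZ[C]$-module with finite torsion subgroup and $\dim_\QQ (M\otimes\QQ)<\infty$, for instance a tame module. Then for $G=M\rtimes C$ the map $H_n(G,K)\to H_n(\hat G_R,K)$ is onto for all $n$.
\end{TheoremB}

Besides Bousfield's criterion and the Lyndon--Hochschild--Serre spectral sequence, we use two classical facts.
\begin{enumerate}
\item[(F1)] For an abelian group $A$ there is a natural isomorphism $H_*(A,K)\cong\Lambda^*(A\otimes K)$, provided that $K=\QQ$, or that $K=\ZZ/p$ and $A$ has no element of order $p$ \cite[Ch.~V, Th.~6.4]{Brown}.
\item[(F2)] The map from a nilpotent group to its Malcev completion induces an isomorphism on rational homology, hence on rational cohomology \cite[Ch.~I]{HMR}.
\end{enumerate}

Section \ref{sec_limits} treats towers of solvable groups, and Section \ref{sec_completions} deduces Theorem A. Section \ref{sec_metabelian} proves Theorem B and is not needed for Theorem A.

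\section{Mod-$p$ cohomology of inverse limits}\label{sec_limits}

A tower is an inverse sequence indexed by $i\geq1$. For an abelian group $A$ we write ${}_pA$ and $A/p$ for the kernel and the cokernel of multiplication by $p$. A bound on the Pr\"ufer rank passes to subgroups and quotients. Hence, if $A$ has Pr\"ufer rank at most $r$, both ${}_pA$ and $A/p$ have order at most $p^r$.

\subsection{Two lemmas about towers of abelian groups}

Call a tower of abelian groups $(B_i)$ {\bf $p$-small} if
\begin{enumerate}
\item[(a)] ${}_pB_i=0$ for all large $i$;
\item[(b)] for each $i$ there is $j>i$ such that $B_j\to B_i$ takes values in $pB_i$.
\end{enumerate}

\begin{Lemma}\label{lemma_small}
Let $(A_i)$ be a tower of epimorphisms of abelian groups of Pr\"ufer rank at most $r$. Put $B=\varprojlim A_i$ and $B_i={\rm Ker}(B\to A_i)$. Then $(B_i)$ is $p$-small.
\end{Lemma}

\begin{proof}
(a) A finite subset of ${}_pB$ maps injectively to ${}_pA_l$ for large $l$, so $|{}_pB|\leq p^r$. Since $\bigcap B_i=0$, the finite group ${}_pB$ meets $B_i$ trivially for large $i$.

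(b) Fix $i$. For $l\geq i$ the group $B_i/B_l$ embeds in $A_l$, so $pB_i+B_l$ has index at most $p^r$ in $B_i$. The descending chain $pB_i+B_l$ is therefore constant from some $l=j>i$ on. Let $x\in B_j$. Then $x\in pB_i+B_l$ for every $l\geq i$, so the sets
$$S_l=\{y\in B_i/B_l\mid py=x+B_l\}$$
are nonempty. They are finite, being cosets of ${}_p(B_i/B_l)$. An inverse limit of nonempty finite sets is nonempty, and a point of $\varprojlim S_l$ is an element $y\in\varprojlim_l B_i/B_l=B_i$ with $py=x$.
\end{proof}

\begin{Lemma}\label{lemma_inflation}
Let $B_i\mono X_i\epi Y_i$ be a tower of group extensions with $(B_i)$ $p$-small, and let $V$ be a $\ZZ/p[Y_1]$-module. Then inflation gives an isomorphism
$$\varinjlim H^*(Y_i,V)\cong\varinjlim H^*(X_i,V).$$
\end{Lemma}

\begin{proof}
By (a) we may discard finitely many terms and assume that all ${}_pB_i$ vanish. As $B_i$ acts trivially on $V$, (F1) gives
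$$H^n(B_i,V)={\rm Hom}(\Lambda^n(B_i/p),V).$$
By (b), for each $i$ there is $j$ such that $H^n(B_i,V)\to H^n(B_j,V)$ is zero for all $n>0$. Then $H^m(Y_i,H^n(B_i,V))\to H^m(Y_j,H^n(B_j,V))$ is zero as well. Direct limits are exact, so the spectral sequences of the extensions give a first quadrant spectral sequence
$$E_2^{m,n}=\varinjlim H^m(Y_i,H^n(B_i,V))\ \Longrightarrow\ \varinjlim H^{m+n}(X_i,V).$$
We have just seen that $E_2^{m,n}=0$ for $n>0$. Hence the edge map, which is inflation, is an isomorphism.
\end{proof}

\subsection{Towers of solvable groups}

\begin{Theorem}\label{theorem_tower}
Let $(Q_i)$ be a tower of epimorphisms of solvable groups of derived length at most $s$ and Pr\"ufer rank at most $r$, and let $Q=\varprojlim Q_i$. Then for every $\ZZ/p[Q_1]$-module $V$ inflation gives an isomorphism
$$\varinjlim H^*(Q_i,V)\cong H^*(Q,V).$$
\end{Theorem}

\begin{proof}
Let $Q_i=Q_i^{(0)}\supseteq\dots\supseteq Q_i^{(s)}=1$ be the derived series. For each $k$ the groups $Q_i^{(k)}$ form a tower of epimorphisms. Consider the normal subgroups
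$$D^k=\varprojlim_i Q_i^{(k)},\qquad D^k_i={\rm Ker}(D^k\epi Q_i^{(k)})$$
of $Q$. They give a chain of towers
$$Q=Q/D_i^s\epi Q/D_i^{s-1}\epi\dots\epi Q/D_i^0=Q_i.$$
By Lemma \ref{lemma_inflation}, applied to each arrow, it suffices to show that the tower of kernels $(D_i^k/D_i^{k+1})_i$ is $p$-small for each $k<s$.

Put $A_i=Q_i^{(k)}/Q_i^{(k+1)}$ and $B=\varprojlim A_i$, and consider the diagram
$$
\begin{tikzcd}
1\arrow[r] & D^{k+1}\arrow[r]\arrow[d,twoheadrightarrow] & D^k\arrow[r]\arrow[d] & B\arrow[r]\arrow[d] & 1\\
1\arrow[r] & Q_i^{(k+1)}\arrow[r] & Q_i^{(k)}\arrow[r] & A_i\arrow[r] & 1.
\end{tikzcd}
$$
Since $(Q_i^{(k+1)})$ is a tower of epimorphisms, the top row is exact and the left vertical arrow is onto. So the kernels of the vertical arrows form a short exact sequence. Thus $D_i^k/D_i^{k+1}\cong{\rm Ker}(B\to A_i)$, naturally in $i$, and this tower is $p$-small by Lemma \ref{lemma_small}.
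\end{proof}

\section{$R$-completions}\label{sec_completions}

The next lemma is the five-term argument of Stallings \cite{Stallings}; compare \cite[Lemma 4.2]{Ivanov}. Stating it in cohomology avoids all finiteness assumptions.

\begin{Lemma}\label{lemma_five_term}
For any group $G$ the inflation map
$$\varphi^n:\varinjlim H^n(G/\gamma_i^RG,K)\longrightarrow H^n(G,K)$$
is bijective for $n=1$ and injective for $n=2$.
\end{Lemma}

\begin{proof}
Write $\gamma_i=\gamma_i^RG$ and omit the coefficients $K$. The exact sequences
$$0\to H^1(G/\gamma_i)\to H^1(G)\to H^1(\gamma_i)^G\to H^2(G/\gamma_i)\to H^2(G)$$
form a direct system. An element of $H^1(\gamma_i)^G$ is a homomorphism $\gamma_i/[\gamma_i,G]\to K$. As $K$ is an $R$-module, it factors through $(\gamma_i/[\gamma_i,G])\otimes R$, and so it vanishes on $\gamma_{i+1}$. Hence $\varinjlim H^1(\gamma_i)^G=0$, and the lemma follows.
\end{proof}

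\begin{proof}[Proof of Theorem A]
We first prove cohomological discreteness, that is,
\begin{equation}\label{eq_discrete}
\varinjlim H^*(G_i,K)\cong H^*(\hat G_R,K).
\end{equation}
For $R=\ZZ$ and $R=\ZZ/p$ the groups $G_i$ are quotients of $G$, so their derived lengths and Pr\"ufer ranks are bounded, and Theorem \ref{theorem_tower} applies.

For $R=\QQ$ we use the Hirsch length $h(G)$, the sum of the numbers $\dim_\QQ(A\otimes\QQ)$ over the factors $A$ of a finite series of $G$ with abelian factors. It is finite and does not depend on the series. Each $\gamma_i^\QQ G/\gamma_{i+1}^\QQ G$ embeds in a $\QQ$-vector space by definition, so at most $h(G)$ of these groups are nontrivial. Hence the tower $(G_i)$ is eventually constant, and \eqref{eq_discrete} holds.

In all three cases $H^*(G_i,K)\cong H^*(G/\gamma_i^RG,K)$, by (F2) if $R=\QQ$. So \eqref{eq_discrete} identifies $H^n(\hat G_R,K)\to H^n(G,K)$ with $\varphi^n$. In other words,
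\begin{equation}\label{eq_dual}
\varphi^n \text{ is the $K$-dual of } H_n(G,K)\longrightarrow H_n(\hat G_R,K).
\end{equation}
By Lemma \ref{lemma_five_term}, the map on homology is bijective for $n=1$ and onto for $n=2$. Taking $R=K$, we conclude from Bousfield's criterion that $G$ is $HK$-good.
\end{proof}

\begin{Remark}
The proof uses less than finite Pr\"ufer rank. For $K=\QQ$ it needs only $h(G)<\infty$, which is the hypothesis of \cite[Prop.~4.7]{Ivanov}. For $K=\ZZ/p$ it needs only a bound on the orders of the elementary abelian $p$-sections of the solvable group $G$.
\end{Remark}

\section{The groups $M\rtimes C$}\label{sec_metabelian}

As in \cite[Lemma 5.4]{Ivanov}, we start from Fitting's lemma. Let $W$ be a $C$-module that is either finite or a finite dimensional $\QQ$-vector space, and let $T=W\rtimes C$. For large $c$ we have $W=W^0\oplus W(t-1)^c$, where $W^0={\rm Ker}\,(t-1)^c$. Since $\gamma_{i+1}^\ZZ T=W(t-1)^i$ for $i\geq1$, the group $T$ has a largest nilpotent quotient $L\cong W^0\rtimes C$, and $T\to L$ splits. Hence
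\begin{equation}\label{eq_retract}
H^*(L,K)\longrightarrow H^*(T,K)\quad\text{is injective.}
\end{equation}

\begin{proof}[Proof of Theorem B]
The group $G$ is solvable of finite Pr\"ufer rank. By \eqref{eq_dual} we must show that every $\varphi^n$ is injective. We omit the coefficients $K$.

Let $K=\QQ$ and take $W=M\otimes\QQ$. By induction on $i\geq1$, the subgroup $\gamma_{i+1}^\QQ G$ is the preimage of $W(t-1)^i$ in $M$. So for large $i$ we have $G/\gamma_i^\QQ G=M'\rtimes C$ with $M'\otimes\QQ\cong W^0$. By (F1) and the spectral sequences of the extensions over $C$, the maps $G\to T$ and $G/\gamma_i^\QQ G\to L$ induce isomorphisms on rational cohomology. Now \eqref{eq_retract} gives the result.

Let $K=\ZZ/p$. Put $T_k=(M/p^kM)\rtimes C$ and let $L_k$ be its largest nilpotent quotient. The tower $(p^kM)$ is $p$-small because $M$ has finite torsion, so $H^*(G)=\varinjlim H^*(T_k)$ by Lemma \ref{lemma_inflation}. Each $M/p^kM$ is finite, and \eqref{eq_retract} shows that $\varinjlim H^*(L_k)\to H^*(G)$ is injective. It remains to identify $\varinjlim H^*(G/\gamma_i^RG)$ with $\varinjlim H^*(L_k)$. All groups below are quotients of $G$ and all maps are inflations, so the identifications respect the maps to $H^*(G)$.

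If $R=\ZZ$, then $G/\gamma_{i+1}^\ZZ G=M_i\rtimes C$, where $M_i=M/M(t-1)^i$ is a finitely generated abelian group. Lemma \ref{lemma_inflation} for the tower $(p^kM_i)_k$ gives
$$H^*(G/\gamma_{i+1}^\ZZ G)=\varinjlim_k H^*(T_k/\gamma_{i+1}^\ZZ T_k).$$
Pass to the limit over $i$ and interchange the two limits.

If $R=\ZZ/p$, write $L_k=W^0\rtimes C$. The element $t$ acts unipotently on the finite $p$-group $W^0$, so $B_m=\langle t^{p^m}\rangle$ is central in $L_k$ for large $m$. The tower $(B_m)$ is $p$-small, whence $H^*(L_k)=\varinjlim_m H^*(L_k/B_m)$. The groups $L_k/B_m$ and $G/\gamma_i^{\ZZ/p}G$ are finite $p$-groups, and every finite $p$-quotient of $G$ factors through a member of each of these two families. So both direct limits equal $\varinjlim H^*(P)$, taken over all finite $p$-quotients $P$ of $G$.
\end{proof}

\begin{Remark}
The proof identifies both $H^*(\hat G_\ZZ,\ZZ/p)$ and $H^*(\hat G_{\ZZ/p},\ZZ/p)$ with $\varinjlim H^*(L_k,\ZZ/p)$. If $M(t-1)\subseteq pM$, then $L_k=T_k$, and this limit is $H^*(G,\ZZ/p)$. Dualizing recovers the additional homology isomorphisms of \cite[Th.~5.8]{Ivanov}.
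\end{Remark}

\end{document}
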